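\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\sma}{\wedge}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{Topological Hochschild Homology of $BP\langle n\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

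\begin{abstract}
We determine the integral homotopy groups of $\THH(\BP{n})$ at every height $n\geq1$ and every prime. The torsion free part and a filtration of the torsion by explicit cyclic modules are found for all $E_1$-$MU$-algebra forms, and the remaining extensions for all $E_2$-$MU$-algebra forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The truncated Brown--Peterson spectra $\BP{n}$ are the basic test cases for trace methods at higher chromatic heights. Their topological Hochschild homology, with which such methods begin, has been known integrally only for $n\leq1$.

The case $n=0$ is due to B\"okstedt \cite{Bo}. For the Adams summand $\ell=\BP{1}$, the mod $p$ homotopy was found by McClure and Staffeldt \cite{MS} and, at $p=2$, by Angeltveit and Rognes \cite{AR}. Angeltveit, Hill and Lawson \cite{AHL} then determined $\THH_*(\ell)$ as an $\ell_*$-module. It consists of $\ell_*$, a torsion free module of rank one, and an intricate torsion module in even degrees. Lee \cite{Lee} and Chaminadour \cite{Ch} obtained the analogous result for $ku$.

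Above height one, the available results for $\BP{n}$ have coefficients in a proper quotient. Angelini-Knoll, Culver and H\"oning \cite{ACH} computed $\THH_*(\BP{n};H\Zp)$, $\THH_*(\BP{2};k(1))$ and $\THH_*(\BP{2};k(2))$ for $E_3$ forms, with some conditions on the prime or the form. Angelini-Knoll and Chaminadour \cite{AC} computed $\THH_*(\BP{2};\BP{1})$ for $E_3$-$MU$-algebra forms at $p=2$, and conditionally at odd primes. They leave $\THH_*(\BP{2})$ open.

In this paper we compute $\THH_*(\BP{n})$ for all $n$ and $p$. We use descent along $\THH(MU)\to MU$, which Hahn and Wilson \cite{HW} applied to $\BP{n}$ with finite coefficients. Lee \cite{Lee} used it integrally for $ku$ and proposed it as an approach to $\BP{n}$. Instead of running Bockstein spectral sequences, we treat the $E_2$-term by commutative algebra. A depth argument identifies all but its top line. Cap products, used much as in \cite{AHL}, bound the top line from above, and an Euler characteristic shows that the bound is attained.

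This part of the argument needs only an associative $MU$-algebra, and it also applies to $ku$ and to $tmf$ at primes $p\geq5$. It determines the torsion up to extensions. We resolve those for $E_2$-$MU$-algebras, a class which contains the Hahn--Wilson forms and all $E_\infty$ forms of $\BP{n}$. We do not resolve them for algebras that are only $E_1$, and we do not treat spectra without a complex orientation, such as $ko$ at $p=2$.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results. In Section~\ref{sec:descent} we write the $E_2$-term of the descent spectral sequence as a Koszul complex, and in Section~\ref{sec:weight} we compute its cohomology in degrees at most $n$. Section~\ref{sec:cap} introduces cap products and replaces the complex by one of length $n+1$. We assemble these results in Section~\ref{sec:THH} and resolve the extensions in Section~\ref{sec:ext}.

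\section{Preliminary Remarks and Statement of Results}\label{sec:prelim}

\subsection{Algebraic Preliminaries}
Everything is localized at $p$, including $MU$. The symbol $\doteq$ denotes equality up to a unit of $\Zp$, and $\nu_p$ is the $p$-adic valuation.

We write the universal logarithm as $\log(z)=\sum_{k\geq1}m_kz^k$, and we index polynomial generators $x_k$ ($k\geq2$) of $MU_*$ in the same way, so that $|x_k|=|m_k|=2k-2$. Modulo decomposables $x_k=\rho_km_k$, where $\rho_k\doteq p$ if $k$ is a power of $p$ and $\rho_k\doteq1$ otherwise. The Hazewinkel generators satisfy $pm_{p^j}=\sum_{i<j}m_{p^i}v_{j-i}^{p^i}$, and $km_k$ lies in $MU_*$ \cite[Appendix A2]{Ra}.

Let $P=J_0/J_0^2$, where $J_0$ is the kernel of $MU_*MU\to MU_*$. The derivation $dy=\eta_Ry-\eta_Ly$ identifies $P\otimes\Q$ with $\Omega^1_{MU_*\otimes\Q}$. Put $u_k=dm_k$. We have $MU_*MU=MU_*[f_2,f_3,\dots]$, where $f(z)=z+\sum f_kz^k$ satisfies $\eta_R(\log)(f(z))=\eta_L(\log)(z)$. Modulo $J_0^2$ this reads
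\begin{equation}\label{eq:uf}
\sum_{k\geq2}u_kz^k=-\log'(z)\sum_{k\geq2}f_kz^k.
\end{equation}
Since $\log'(z)$ is a unit of $MU_*[\![z]\!]$, the $u_k$ form a basis of $P$; compare \cite{Ro}. In this basis
\begin{align}
dx_k&=\rho_ku_k+(\text{multiples of the $u_j$ with $j<k$}),\label{eq:dx}\\
dv_j&=pu_{p^j}-\sum_{i=1}^{j-1}\Bigl(v_{j-i}^{p^i}u_{p^i}+p^im_{p^i}v_{j-i}^{p^i-1}dv_{j-i}\Bigr).\label{eq:dv}
\end{align}

\begin{defn}
An $E_1$-$MU$-algebra $R$ is \emph{admissible} if there are generators $x_k$ and a set $K\subset\{2,3,\dots\}$ of finite size $n\geq1$ with the following properties.
\begin{enumerate}
\item[(A1)] The map $MU_*\to R_*$ is onto, with kernel $I=(x_k:k\notin K)$. We put $A=\Zp[x_k:k\in K]\cong R_*$ and $\m=(p,x_k:k\in K)\subset A$.
\item[(A2)] The least power $p^e$, $e\geq1$, which is not in $K$ exceeds every element of $K$.
\item[(A3)] For every prime $\p\neq\m$ of $A$ containing $p$, there is an $h\geq1$ such that $v_1,\dots,v_{h-1}\in\p$, $v_h\notin\p$, and $dv_1,\dots,dv_{h-1}$ are linearly independent in $\Omega^1_A\otimes\kappa(\p)$.
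\end{enumerate}
\end{defn}

We use the same names for elements of $MU_*\otimes\Q$ and their images in $A\otimes\Q$. The ring $A$ acts on $MU_*$-modules through the inclusion $A\subset MU_*$.

\begin{example}
(a) An $MU$-algebra $R$ is a \emph{form of $\BP{n}$} if $\Zp[v_1,\dots,v_n]\to R_*$ is an isomorphism. For $n\geq1$ every $E_1$-$MU$-algebra form is admissible, with $K=\{p,\dots,p^n\}$ and $e=n+1$. Every quotient of $MU$ by a regular sequence has an $E_1$-structure \cite{An}, so the classical spectra $\BP{n}$ are included. A complex orientation of an even $E_2$ ring lifts to an $E_2$ map \cite[Theorem 1.2]{CM}, so all $E_2$ ring forms are included as well, with their usual $R_*$-module structure on $\THH_*(R)$.

(b) There are $E_3$-$MU$-algebra forms of $\BP{n}$ for all $n$ and $p$ \cite{HW}. An even $E_4$ ring receives an $E_4$ map from $MU$ \cite[\S1]{CM}, so every $E_\infty$ form, such as $\ell$ or $tmf_1(3)$ at $p=2$, is also an $E_3$-$MU$-algebra form.

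(c) The spectrum $ku$ is admissible, with $K=\{2\}$.

(d) For $p\geq5$ we have $tmf_*=\Zp[c_4,c_6]$. Take $K=\{5,7\}$. For $k\in K$ different from $p$, a change of coordinate makes $x_k$ map to a generator; for $k=p$ the Hasse invariant $v_1$ is already one. Lift this orientation to an $E_2$ map. Condition (A3) holds because the height is at most two away from $\m$ and the Hasse invariant has simple zeros \cite[Theorem 12.4.3]{KM}.
\end{example}

\subsection{Method and Main Results}
From now on $R$ is admissible. For $\nu\geq0$ define
\[
L_\nu=\sum_{2\leq k\leq p^{e+\nu}}A\cdot dm_k\ \subset\ \Omega^1_{A\otimes\Q},
\qquad L=\bigcup_\nu L_\nu,
\]
graded so that $|dm_k|=2k-1$. We will show that the descent spectral sequence is concentrated on the lines $0,\dots,n+1$ and collapses. Its $s$-line is $\Lambda^sL$ for $s\leq n$, and its top line is torsion.

\begin{theorem}\label{thm:split}
There is an isomorphism of $A$-modules
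\[
\THH_*(R)\cong A\oplus L\oplus\Lambda^2_AL\oplus\dots\oplus\Lambda^n_AL\oplus T.
\]
The displayed exterior powers are torsion free. The module $T$ is finite in each degree and is concentrated in degrees congruent to $n+1$ modulo $2$.
\end{theorem}

\subsection{The Torsion Free Part}
Let $V=I/I^2$, which is free over $A$ on the classes $z_k$ of the $x_k$ with $k\notin K$. Let $P_A=A\otimes_{MU_*}P$, and define
\[
d\colon V\to P_A,\qquad dz_j=dx_j=\sum_{k\leq j}d_{kj}u_k.
\]
We will see that $L$ is the cokernel of $d$.

For a form of $\BP{n}$, this says that $L$ is generated by the classes $\lambda_i=dm_{p^i}$, subject to $dv_j=dg_j$ for $j>n$. Here $g_j(v_1,\dots,v_n)$ is the image of $v_j$ in $A$, and both sides are expanded using \eqref{eq:dv}. When $n=1$ we have $\lambda_{i+1}\doteq p^{-i}v_1^{p+\dots+p^i}\lambda_1$, and $L$ is the module $F\cdot\lambda_1$ of \cite{AHL}.

\subsection{The Torsion Part}
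Let $I_\nu\subset A$ be the ideal of maximal minors of the matrix $(d_{kj})$ with $k,j\leq p^{e+\nu}$. It has a description in terms of Jacobians of the $m_k$: with $\omega=\bigwedge_{k\in K}dm_k$, we will see that
\begin{equation}\label{eq:jac}
I_\nu\cdot\omega=p^{\nu+1}\Lambda^nL_\nu\ \subset\ \Omega^n_{A\otimes\Q}.
\end{equation}

\begin{theorem}\label{thm:torsion}
The $A$-module $T$ is minimally generated by classes $b_k$, $k\geq1$, of degree
\[
|b_k|=2kp^e-1+\sum_{j\in K}(2j-1).
\]
The annihilator of $b_k$ modulo $Ab_1+\dots+Ab_{k-1}$ is exactly $I_{\nu_p(k)}$. Thus $T$ has a filtration with associated graded
\[
\bigoplus_{k\geq1}\Sigma^{|b_k|}A/I_{\nu_p(k)}.
\]
The orders of the groups $T_t$ are given by
\begin{equation}\label{eq:order}
\sum_t\log_p|T_t|\;q^{t+n+1}=\sum_{j\geq e}\frac{q^{2p^j}}{1-q^{2p^j}}\prod_{k\in K}\frac{q^{2k}-q^{2p^j}}{1-q^{2k-2}}.
\end{equation}
\end{theorem}

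For $\ell$, formula \eqref{eq:jac} gives $I_\nu=(p^{\nu+1},p^\nu v_1^p,\dots,v_1^{p+\dots+p^{\nu+1}})$, and we recover the $v_1$-towers on the classes $b_k$ of \cite{AHL}. For a form of $\BP{2}$, formula \eqref{eq:dv} gives
\[
I_0=\bigl(p,\ v_1^{p^2},\ v_2^p-v_1^{p+1}v_2^{p-1}-v_1^p\,\partial g_3/\partial v_2\bigr),
\]
so the dependence on the formal group law cannot be removed. For $tmf$ and $p\geq11$, the ring $A/I_0$ is the Jacobian ring of the Hasse invariant over $\F_p$.

To describe the extensions, put $Y=K\cup\{p^e\}$ and take variables $a_k$ of degree $-2k$ for $k\in Y\cup\{1\}$. Let $\mathcal D$ be the free $A$-module on the monomials $\prod a_k^{-i_k}$ with all $i_k\geq0$. The $a_k$ act on $\mathcal D$ by multiplication, where a monomial with a positive exponent is read as zero. The series
\[
\Phi=\sum_{k\in Y\cup\{1\}}\ \sum_{r\geq1}\frac{m_{kr}}{r}\,a_k^r
\]
and its derivatives $\partial\Phi/\partial x_i$ then define maps $\mathcal D\to\mathcal D\otimes\Q$. For the multiplicative formal group law, $\Phi$ is a sum of dilogarithms.

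\begin{theorem}\label{thm:ext}
Suppose in addition that $R$ is an $E_2$-$MU$-algebra. Then
\[
N=\bigl\{f\in\mathcal D\ :\ \Phi f=0\text{ and }(\partial\Phi/\partial x_i)f=0\text{ for all }i\in K\bigr\}
\]
is a free $A$-module on classes $\beta_i$ of degree $2p^ei$, $i\geq0$, and
\[
T\cong\Sigma^{|b_1|}\Bigl(N\Big/\sum_{k\in Y}a_kN\Bigr)
\]
as $A$-modules, with $b_k$ corresponding to $\beta_{k-1}$.
\end{theorem}

Finding $N$ in a given degree is a finite problem in linear algebra. So the theorem presents $T$ by generators and relations computed from the logarithm alone, although it is not a closed formula for their coefficients. We work out a case in Example~\ref{ex:ku}.

\section{The descent spectral sequence}\label{sec:descent}
In this section we adapt the setup of \cite[\S\S2--3]{Lee} to associative algebras, keeping track of the K\"unneth filtration. We write $\THH^S$ for topological Hochschild homology relative to $S$, and $\Gamma$ for divided powers.

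\begin{lemma}\label{lem:kunneth}
Let $S$ be an even $E_\infty$ ring and $Q$ an $E_1$-$S$-algebra with $Q_*=S_*/J$, where $J$ is generated by a regular sequence. Put $W=J/J^2$. Then $\pi_*(Q\sma_SQ^{op})=\Lambda(\Sigma W)$, and $\THH^S_*(Q)$ has an increasing filtration with $\gr_w=\Gamma^w(\Sigma^2W)$. Both statements are natural in $(S,Q)$.
\end{lemma}

\begin{proof}
The K\"unneth spectral sequence \cite[IV.4.1]{EKMM} for $Q\sma_SQ^{op}$ is multiplicative, with $E_2$-term $\Lambda(W)$. It is generated in filtrations $0$ and $1$, so it collapses. The odd part of filtration $1$ is $\Sigma W$. If $\alpha$ lies in it, then $\alpha^2$ lies in the even part of filtration $1$, which is $Q_*$. Now $\alpha$ acts as zero on $Q_*$ by parity, while $Q_*$ acts faithfully, so $\alpha^2=0$. The same argument shows that these classes anticommute. This proves the first statement, which is also in \cite{An}.

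The K\"unneth spectral sequence for $\THH^S(Q)$ therefore has $E_2$-term
\[
\Tor^{\Lambda(\Sigma W)}(Q_*,Q_*)=\Gamma(\Sigma^2W),
\]
and it collapses because it is even.
\end{proof}

We call this the \emph{weight filtration}, and we suppress the suspensions from now on. In particular $M=\THH_*^{MU}(R)$ is a free $A$-module with $\gr M=\Gamma(V)$, where $|z_k|=2k$.

Taking $S=MU\sma MU$ and $Q=MU$ gives $\THH_*(MU)=\Lambda(P)$, and shows that
\[
G=\pi_*(MU\sma_{\THH(MU)}MU)=\THH^{MU\sma MU}_*(MU)
\]
has $\gr G=\Gamma(P)$. The $E_\infty$ Thom isomorphism $MU\sma MU\simeq MU\sma BU_+$, followed by two bar constructions, identifies $G$ with the Hopf algebra $MU_*(BSU)$. The module $P$ is included by the double homology suspension and consists of primitives. The weight filtration is multiplicative, so $G_{\leq w}$ consists of the elements which are rationally polynomials of degree at most $w$ in $P$. Hence the dual of $G$ is
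\[
MU^*(BSU)=MU_*[\![a_2,a_3,\dots]\!],
\]
where the $a_k$ are any elements of the augmentation ideal dual to the $u_k$. We fix such a choice, to be specified in Section~\ref{sec:ext}.

\begin{prop}\label{prop:ss}
There are commuting $MU_*$-linear operators $a_k$ on $M$ and a strongly convergent spectral sequence
\[
E_2^{s,t}=H^{s,t}(C)\Rightarrow\THH_{t-s}(R),\qquad C=M\otimes_A\Lambda(P_A),\quad\partial=\sum_{k\geq2}a_k\otimes u_k,
\]
where $u_k$ has bidegree $(1,2k)$. The operator $a_k$ lowers weight by one, and it acts on $\gr M=\Gamma(V)$ by contraction with the linear form $z_j\mapsto d_{kj}$. The construction is natural, and it applies equally to $H\Zp$ and to $MU$.
\end{prop}

\begin{proof}
The fiber of $\THH(MU)\to MU$ is $1$-connective. Descent along this map therefore gives a strongly convergent spectral sequence for the $\THH(MU)$-module $\THH(R)$. The cosimplicial object is $\THH^{MU^{\sma(\bullet+1)}}(R)$, and the $E_2$-term is $\Cotor_G(MU_*,M)$. The two units of $G$ agree, since $\THH_*(MU)\to MU_*$ is onto. As $G$ is dual to a power series ring, the coaction $\psi$ amounts to commuting operators $a_k$, and the Koszul complex $C$ computes $\Cotor$.

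The coaction is the map $M\to\THH_*^{MU\sma MU}(R)$ induced by $\eta_R$. For $J=\ker(MU_*MU\to R_*)$ we have $J/J^2=V\oplus P_A$, with $V$ included by $\eta_L$. The identification of the target with $M\otimes_{MU_*}G$ is given by $\eta_L$ and the action of $G$. It respects the filtrations and induces the isomorphism $\Gamma(V)\otimes\Gamma(P_A)\cong\Gamma(V\oplus P_A)$. Since $\eta_R$ sends $z\in V$ to $(z,dz)$, naturality gives $\gr\psi=\Gamma(1,d)$. This is the assertion about the $a_k$.
\end{proof}

\section{The weight filtration}\label{sec:weight}
We filter $C$ by the subcomplexes $C_{\leq w}=\bigoplus_sM_{\leq w-s}\otimes\Lambda^sP_A$. By Proposition~\ref{prop:ss}, the quotient $C_{\leq w}/C_{\leq w-1}$ is the Koszul complex of $d$,
\[
D_w=\bigl(\Gamma^wV\to\Gamma^{w-1}V\otimes P_A\to\dots\to\Lambda^wP_A\bigr),
\]
placed in cohomological degrees $0,\dots,w$. Let $D_{w,\nu}$ be the same complex formed from the $z_k$ and $u_k$ with $k\leq p^{e+\nu}$, and let $D_{w,\infty}=D_w$ and $L_\infty=L$.

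\begin{lemma}\label{lem:inj}
For every prime $\p\neq\m$ of $A$, the map $d\otimes\kappa(\p)$ is injective.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(\p)$. The map factors as
\[
V\otimes\kappa\hookrightarrow\Omega^1_{MU_*}\otimes\kappa\to P\otimes\kappa,
\]
and the first map has cokernel $\Omega^1_A\otimes\kappa$. If $p\notin\p$, the second map is an isomorphism.

Suppose that $p\in\p$, and let $h$ be as in (A3). The $dx_k$ with $k$ not a power of $p$ are completed to a basis of $\Omega^1_{MU_*}$ by the $dv_j$, and to a basis of $P$ by the $u_{p^j}$. Induction on $j$ in \eqref{eq:dv} shows that, in $P\otimes\kappa$, we have $dv_j=0$ for $j\leq h$ and
\[
dv_j=-v_h^{p^{j-h}}u_{p^{j-h}}+(\text{multiples of the $u_{p^i}$ with $i<j-h$})
\]
for $j>h$. So the kernel of the second map is spanned by $dv_1,\dots,dv_h$.

It remains to see that these classes are independent in $\Omega^1_A\otimes\kappa$. The first $h-1$ are independent by (A3). The Euler vector field $\sum_{k\in K}(k-1)x_k\,\partial/\partial x_k$ vanishes on them, and takes the nonzero value $(p^h-1)v_h$ on $dv_h$.
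\end{proof}

The next proof is an instance of the acyclicity lemma of Peskine and Szpiro \cite{PS}. For complexes of this kind as resolutions of exterior powers, see \cite{We}.

\begin{prop}\label{prop:koszul}
Let $0\leq\nu\leq\infty$.
\begin{enumerate}
\item[(a)] For $w\leq n$, the cohomology of $D_{w,\nu}$ is $\Lambda^wL_\nu$, concentrated in degree $w$, and it is torsion free.
\item[(b)] For $w>n$, the cohomology of $D_{w,\nu}$ is $\m$-power torsion and vanishes in degrees at most $n$.
\end{enumerate}
\end{prop}

\begin{proof}
By passing to the colimit we may assume that $\nu$ is finite. Let $L'$ be the cokernel of the truncated map $d$, so that $H^w(D_{w,\nu})=\Lambda^wL'$. After localizing at a prime $\p\neq\m$, this map is split injective by Lemma~\ref{lem:inj}, and $L'_\p$ is free of rank $n$. The localized complex then has cohomology $\Lambda^wL'_\p$ in degree $w$ and none elsewhere. Hence the following modules are $\m$-power torsion: $H^s(D_{w,\nu})$ for $s<w$, the whole cohomology for $w>n$, and the $p$-power torsion submodule of $\Lambda^wL'$.

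The ideal $\m$ is generated by a regular sequence of length $n+1$. So for a bounded complex $X$ of free modules in nonnegative degrees, the local cohomology $R\Gamma_\m X$ vanishes in degrees at most $n$. If $H^s(X)$ is the first nonzero cohomology module, then its $\m$-power torsion submodule is $H^s(R\Gamma_\m X)$, which is zero when $s\leq n$.

This proves both statements with $L'$ in place of $L_\nu$. In particular $L'$ is torsion free, since $n\geq1$. It therefore embeds in $L'\otimes\Q=\Omega^1_{A\otimes\Q}$, where its image is $L_\nu$.
\end{proof}

We can now verify \eqref{eq:jac}. For an $n$-element set $J$ of rows, let $\Delta_J$ be the maximal minor obtained by deleting them. Cramer's rule gives $\bigwedge_{k\in J}dm_k=\pm(\Delta_J/\Delta_K)\,\omega$. By \eqref{eq:dx} and (A2), the minor $\Delta_K$ is triangular and $\Delta_K\doteq p^{\nu+1}$.

\begin{cor}\label{cor:low}
For $s\leq n$ we have $H^s(C)=\Lambda^sL$, generated by the cocycles in $1\otimes\Lambda^sP_A$. The complex $C/C_{\leq n}$ has no cohomology in degrees at most $n$. For $s>n$ we have $H^s(C)=H^s(C/C_{\leq n})$, and this is finite in each internal degree.
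\end{cor}

\begin{proof}
By part (a) and induction on $w\leq n$, the group $H^s(C_{\leq w})$ is $\Lambda^sL$ for $s\leq w$ and zero for $s>w$. Part (b) gives the statement about $C/C_{\leq n}$ and shows that its cohomology is torsion. Now use the long exact sequence, and the fact that $C$ is finitely generated over $\Zp$ in each internal degree.
\end{proof}

\section{Cap products}\label{sec:cap}
In \cite{AHL}, the torsion classes are related to one another by capping with topological Hochschild cohomology classes. We construct the corresponding operators algebraically, and use them to shorten $C$.

\subsection{The coalgebra structure}
Let $G_A=A\otimes_{MU_*}G$, the coalgebra dual to $A[\![a_2,a_3,\dots]\!]$. Choose a degree preserving $A$-linear retraction $\epsilon\colon M\to M_{\leq0}=A$. Define
\[
\iota\colon M\to G_A,\qquad\langle a,\iota(f)\rangle=\epsilon(af).
\]
This map commutes with the $a_k$ and preserves weight, and $\gr\iota=\Gamma(d)$ by Proposition~\ref{prop:ss}.

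\begin{lemma}\label{lem:embed}
The map $\iota$ is injective with torsion free cokernel, and its image is a subcoalgebra.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:inj} for $\p=(p)$ shows that $\Gamma(d)$ is injective modulo $p$. Hence so are $\iota$ and $\iota\otimes\iota$, and both maps are injective with torsion free cokernel.

Rationally $d$ is split injective, so $M\otimes\Q$ is a summand of $G_A\otimes\Q$. Since $M$ is stable under the $a_k$, the coproduct carries it into $M\otimes G_A$, and by cocommutativity also into $G_A\otimes M$. So it lands in $M\otimes M$ rationally, and therefore integrally.
\end{proof}

The associated graded coalgebra of $M$ is $\Gamma(V)$. The dual algebra is therefore a power series ring $M^\vee=A[\![e_j:j\notin K]\!]$, with $e_j$ dual to $z_j$. It acts on $M$ by cap product, and the operator $a_k$ is the cap product with an element of the form
\begin{equation}\label{eq:linear}
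a_k=\sum_jd_{kj}e_j+(\text{terms of order at least two in the $e_j$}).
\end{equation}

\subsection{Reduction modulo $\m$}
Let $M'=\THH^{MU}_*(H\Zp)$. This is a Hopf algebra whose associated graded is the divided power Hopf algebra on primitives $z_k$, $k\geq2$ \cite[\S2.2]{Lee}. We need one computation from the literature: \emph{$M'$ is a polynomial algebra over $\Zp$}. This is the case $n=0$ of the Polynomial THH Theorem of Hahn and Wilson \cite{HW}.

Define $\iota'\colon M'\to H_*(BSU;\Zp)$ in the same way as $\iota$, using the projection to degree zero. This is a ring map with $\iota'(z_k)=\rho_ku_k$. Rationally its source and target are polynomial on these primitives, so it is an injective map of Hopf algebras.

A bar will denote reduction to $\F_p$. Thus $\ol{M'}^\vee=\F_p[e_k:k\geq2]$ and $\ol M^\vee=\F_p[e_k:k\notin K]$, with $|e_k|=-2k$.

\begin{lemma}\label{lem:Z}
The quotient $\ol{M'}^\vee/(a_2,a_3,\dots)$ is a divided power algebra on a class of degree $-2p$.
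\end{lemma}

\begin{proof}
The primitives of $\ol{M'}$ are spanned by the $z_k$, and $\ol{M'}$ is a domain. So for $j\geq1$ we have $z_{p^j}^p=\alpha z_{p^{j+1}}+py$ in $M'$, with $\alpha$ a unit. Applying $\iota'$ and dividing by $p$ shows that $\iota'(y)\doteq u_{p^{j+1}}$ modulo $p$. Hence the image of $\ol{M'}$ in $H_*(BSU;\F_p)$ contains the primitive $u_k$ for every $k\neq p$.

The dual of this image is the sub-Hopf algebra $E\subset\ol{M'}^\vee$ generated by the $a_k$. It is a domain, so it is polynomial by Borel's theorem, and it has a generator in degree $-2k$ for every $k\geq2$ other than $p$. Moreover $\ol{M'}^\vee$ is free over $E$ \cite{MM}.

The dual of the quotient in the statement is the subalgebra of $\ol{M'}$ annihilated by all $a_k$. It contains $\F_p[z_p]$. These lower bounds for $E$ and for the quotient already account for the Poincar\'e series of $\ol{M'}$. So the subalgebra is $\F_p[z_p]$, and $z_p$ is primitive.
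\end{proof}

\begin{lemma}\label{lem:regular}
The $a_k$ with $k\geq2$ and $k\notin Y$ form a regular sequence in $\ol M^\vee$. The quotient $Q$ is a divided power algebra on a class of degree $-2p^e$, and the $a_k$ with $k\in Y$ vanish in it.
\end{lemma}

\begin{proof}
The truncation $R\to H\Zp$ induces a map $\phi\colon M\otimes_A\Zp\to M'$ which commutes with the $a_k$. It is split injective, since this holds on associated graded modules. We have $\iota'\phi=\iota\otimes\Zp$, so $\phi$ is a map of coalgebras. Dually, we get a surjection of polynomial algebras $\ol{M'}^\vee\to\ol M^\vee$. Its kernel is generated by one element in degree $-2k$ for each $k\in K$.

If $k<p^e$ and $k\notin K$, then $k$ is not a power of $p$, so $a_k\doteq e_k$ modulo decomposables by \eqref{eq:linear}. By induction all these $e_k$ vanish in $Q$. Thus $Q$ is zero in degree $-2k$ for $0<k<p^e$. It follows that $a_k=0$ in $Q$ for $k\in K$, and also for $k=p^e$, because $a_{p^e}$ is decomposable.

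Consequently $Q$ is obtained from the algebra of Lemma~\ref{lem:Z} by killing the elements of degree $-2k$ with $0<k<p^e$. This leaves the divided powers $\gamma_{ip^{e-1}}$. They span a divided power algebra, since $\binom{(i+j)p^{e-1}}{ip^{e-1}}\equiv\binom{i+j}{i}$ modulo $p$.

Finally, with degrees negated, the Poincar\'e series of $Q$ is that of $\ol M^\vee$ multiplied by $\prod_{k\notin Y}(1-q^{2k})$. This forces regularity. Indeed, each failure of regularity adds a series with positive leading coefficient, and the terms of lowest degree cannot cancel.
\end{proof}

\subsection{A complex of length $n+1$}
Let $N\subset M$ be the joint kernel of the $a_k$ with $k\geq2$ and $k\notin Y$. In Section~\ref{sec:ext} we identify it with the module in Theorem~\ref{thm:ext}.

\begin{prop}\label{prop:small}
The module $N$ is a summand of $M$ and is free on classes $\beta_i$ of degree $2p^ei$, $i\geq0$, with $\ol N$ dual to $Q$. The inclusion $N\otimes\Lambda(u_k:k\in Y)\to C$ is a quasi-isomorphism. In particular $H^s(C)=0$ for $s>n+1$, and
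\begin{equation}\label{eq:top}
H^{n+1}(C)=\Bigl(N\Big/\sum_{k\in Y}a_kN\Bigr)\cdot\prod_{k\in Y}u_k.
\end{equation}
\end{prop}

\begin{proof}
Let $C'=M\otimes\Lambda(u_k:k\notin Y)$ be the Koszul complex on the operators defining $N$. It is a complex of free graded $A$-modules of finite type, so it is the sum of a contractible complex and a complex whose differential vanishes modulo $\m$. By Lemma~\ref{lem:regular}, the cohomology of $C'/\m$ is the dual of $Q$, concentrated in degree zero. So the second summand is a single free module in degree zero, which must be $N$. The quasi-isomorphism $N\to C'$ commutes with the remaining $n+1$ operators, and we take Koszul complexes on those.
\end{proof}

The summand $N$ is stable under $M^\vee$, so it is a subcoalgebra and $B=N^\vee$ is a quotient ring of $M^\vee$. Choose the $\beta_i$ to reduce to the basis dual to the divided powers in $Q$, with $\beta_0=1$. Let $c_i\in B$ be the dual basis. Let $N_{\leq i}$ be the span of $\beta_0,\dots,\beta_i$, and let $F^j\subset B$ consist of the functionals vanishing on $N_{\leq j-1}$.

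As $A$ is nonnegatively graded, the coproduct of $\beta_i$ involves only those $\beta_j\otimes\beta_l$ with $j+l\leq i$, and the coefficients with $j+l=i$ lie in $\Zp$. Therefore
\begin{equation}\label{eq:cap}
\begin{gathered}
F^jF^l\subset F^{j+l},\qquad F^jN_{\leq i}\subset N_{\leq i-j},\\
c_j\beta_i\equiv\alpha\beta_{i-j}\pmod{N_{\leq i-j-1}},
\end{gathered}
\end{equation}
where $\alpha\in\Zp$ is congruent to $\binom ij$ modulo $p$.

\section{The top line and $\THH_*(R)$}\label{sec:THH}

\subsection{The differentials and the splitting}
The comparison with $\THH(MU)$ settles both at once.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The spectral sequence for $MU$ has $E_2=\Lambda(P)$. This is torsion free and has the same rank as $\THH_*(MU)$ in each degree, so that spectral sequence collapses. By Corollary~\ref{cor:low} it maps onto $E_2^s$ for $R$ when $s\leq n$. These lines therefore consist of permanent cycles. There is nothing above the line $n+1$, so the spectral sequence for $R$ collapses too.

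Let $T\subset\THH_*(R)$ be the part of filtration $n+1$. It is isomorphic to $H^{n+1}(C)$, so it is finite in each degree and has the stated parity. The quotient $\THH_*(R)/T$ is filtered by the torsion free modules $\Lambda^sL$ with $s\leq n$, and $\THH_*(MU)$ maps onto it.

The map $\Lambda(P)=\THH_*(MU)\to\THH_*(R)$ is a module map, so its kernel is an ideal. This ideal contains $I$, since the unit comes from $R$. It also contains $dx$ for $x\in I$. Indeed, in the K\"unneth spectral sequence $dx$ is the class in $\Tor_1$ of $\eta_Rx-\eta_Lx$, and this element maps to zero in $\pi_*(R\sma R^{op})$. So the image of $dx$ lies in K\"unneth filtration zero, which is concentrated in even degrees, while $dx$ has odd degree.

We obtain an $A$-linear map $\Lambda(L)\to\THH_*(R)$ which is onto modulo $T$. The powers $\Lambda^sL$ with $s>n$ are torsion and so land in $T$. Hence
\[
\bigoplus_{s\leq n}\Lambda^sL\longrightarrow\THH_*(R)/T
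\]
is, in each degree, a surjection of free $\Zp$-modules of the same finite rank. It is an isomorphism, and this splits off $T$.
\end{proof}

\subsection{The order of the torsion}
In this subsection we use internal degrees. For a graded module $X$ which is finite in each degree, let $\len X=\sum_t\log_p|X_t|\,q^t$. For a complex with such cohomology, let $\chi=\sum_s(-1)^s\len H^s$. Then $\chi$ is additive in exact sequences. If $X$ is a complex of free $A$-modules of finite type, then
\[
\chi(X\otimes_A\Zp)=\Theta\cdot\chi(X),\qquad\Theta=\prod_{k\in K}(1-q^{2k-2}).
\]
Put $q_j=q^{2p^j}$, and
\[
\Pi=\prod_{k\in K}q^{2k},\qquad\Pi_j=\prod_{k\in K}(q^{2k}-q_j).
\]

\begin{lemma}\label{lem:length}
We have
\[
\Theta\len H^{n+1}(C)=\sum_{j\geq e}\frac{q_j}{1-q_j}\,\Pi_j,
\qquad
\Theta\,\Pi\len(A/I_\nu)=\sum_{j=e}^{e+\nu}\Pi_j.
\]
\end{lemma}

\begin{proof}
After tensoring with $\Zp$ we have $dz_k=\rho_ku_k$. So $\bigoplus_wD_w\otimes_A\Zp$ is the tensor product of $\Lambda(u_k:k\in K)$ with the complexes
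\[
\Zp\oplus\bigoplus_{r\geq1}\Bigl(\Zp\{\gamma_r(z_k)\}\xrightarrow{\ \rho_k\ }\Zp\{\gamma_{r-1}(z_k)u_k\}\Bigr),\qquad k\notin K.
\]
Each two-term complex is acyclic unless $k=p^j$ with $j\geq e$. In that case it has cohomology $\F_p$ in degree one, weight $r$ and internal degree $2rp^j$. A tensor product of two or more such complexes has $\chi=0$. If $\tau$ records the weight, the complement of the summand $\Lambda(u_k:k\in K)$ therefore has Euler characteristic
\begin{equation}\label{eq:euler}
-\prod_{k\in K}(1-\tau q^{2k})\sum_{j\geq e}\frac{\tau q_j}{1-\tau q_j}.
\end{equation}

For $w>n$, the coefficient of $\tau^w$ is $(-1)^{n+1}\sum_jq_j^{w-n}\Pi_j$. By Corollary~\ref{cor:low} and Proposition~\ref{prop:small}, the only cohomology of $C/C_{\leq n}$ is $H^{n+1}(C)$. Summing over $w>n$ gives the first formula.

For the second, consider the quotient of $D_{n,\nu}$ by the summand $A\omega$ of its top term. By Proposition~\ref{prop:koszul} its only cohomology is $\Lambda^nL_\nu/A\omega$, in degree $n$. Restricting \eqref{eq:euler} to $j\leq e+\nu$ and taking the coefficient of $\tau^n$ gives
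\[
\Theta\len(\Lambda^nL_\nu/A\omega)=\sum_{j=e}^{e+\nu}(\Pi-\Pi_j).
\]
By \eqref{eq:jac}, this module is a submodule of $p^{-\nu-1}A\omega/A\omega$ with quotient $(A/I_\nu)\,\omega$. The larger module has $\Theta\len=(\nu+1)\Pi$, and subtracting gives the result.
\end{proof}

\subsection{The annihilators}
Let $b_k\in T$ be the class of $\beta_{k-1}$ under \eqref{eq:top}. These classes have the degrees stated in Theorem~\ref{thm:torsion}. They generate minimally, because the $a_j$ act trivially on $\ol N$.

\begin{lemma}\label{lem:ann}
If $\nu=\nu_p(k)$, then $I_\nu b_k\subset Ab_1+\dots+Ab_{k-1}$.
\end{lemma}

\begin{proof}
Consider the ring
\[
Z=B\big/\bigl(F^{p^\nu+1}+(a_j:j\in Y)\bigr),
\]
and let $J$ be the image of $F^1$, so that $Z/J=A$. Every element of $B$ of degree below $-2p^{e+\nu}$ lies in $F^{p^\nu+1}$. So $J$ is generated by the finitely many $e_j$ with $j\leq p^{e+\nu}$.

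All the $a_i$ vanish in $Z$. By \eqref{eq:linear}, this gives equations
\[
\sum_{j\leq p^{e+\nu}}\tilde d_{ij}e_j=0,\qquad\tilde d_{ij}\equiv d_{ij}\pmod J.
\]
By Cramer's rule, each maximal minor of $(\tilde d_{ij})$ annihilates $J$. The class $c_{p^\nu}$ lies in $J$, and it is annihilated by $J$ because of \eqref{eq:cap}. It is therefore annihilated by each maximal minor of $(d_{ij})$. In other words,
\[
I_\nu\,c_{p^\nu}\subset F^{p^\nu+1}+(a_j:j\in Y)\qquad\text{in }B.
\]

Now cap with $\beta_{k-1+p^\nu}$. The right side lands in $N_{\leq k-2}+\sum_{j\in Y}a_jN$. Write $k=k'p^\nu$. By Lucas' theorem
\[
\binom{k-1+p^\nu}{p^\nu}\equiv k'\not\equiv0\pmod p,
\]
so \eqref{eq:cap} shows that $c_{p^\nu}\beta_{k-1+p^\nu}\doteq\beta_{k-1}$ modulo $N_{\leq k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Formula \eqref{eq:order} is the first part of Lemma~\ref{lem:length}. Filter $T$ by the submodules $Ab_1+\dots+Ab_k$. Lemma~\ref{lem:ann} gives a surjection
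\[
\bigoplus_{k\geq1}(A/I_{\nu_p(k)})\,b_k\longrightarrow\gr T.
\]
The internal degree of $b_k$ is recorded by the monomial $q_e^k\,\Pi$. So by the second part of Lemma~\ref{lem:length}, the source has
\[
\Theta\len=\sum_{k\geq1}q_e^k\sum_{j=e}^{e+\nu_p(k)}\Pi_j=\sum_{j\geq e}\frac{q_j}{1-q_j}\,\Pi_j.
\]
The source and target thus have the same finite order in every degree, and the surjection is an isomorphism.
\end{proof}

\section{The Torsion Extensions}\label{sec:ext}
By \eqref{eq:top}, it remains to find the submodule $\iota(M)\subset G_A$. Since its cokernel is torsion free, this is a rational question. We first choose coordinates.

Let $\pi_k\in MU^*(BU)$ be the $k$th power sum of the Chern roots $\zeta_j$. Define the Witt coordinates $a_k$ by $\prod_j(1-\zeta_jz)=\prod_{k\geq1}(1-a_kz^k)$. Then $MU^*(BU)=MU_*[\![a_1,a_2,\dots]\!]$, and
\begin{equation}\label{eq:ghost}
\frac{\pi_k}{k}=\sum_{jr=k}\frac{a_j^r}{r}.
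\end{equation}
As $BU\simeq BSU\times\mathbb{CP}^\infty$, the module $G$ is a summand of $MU_*(BU)$. It is the kernel of capping with the rational class $\mathrm{ch}_1=\sum_km_k\pi_k$.

\begin{lemma}\label{lem:witt}
For $j,k\geq2$ we have $\langle a_k,u_j\rangle=\langle\pi_k/k,u_j\rangle=\pm\delta_{jk}$, with a sign independent of $j$ and $k$.
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:ghost}, since $u_j$ is primitive. The double suspension is induced by the Bott map $\Sigma^2BU\to BSU$, which up to a global sign pulls $\mathrm{ch}_{r+1}$ back to $\mathrm{ch}_r$. On a line bundle with Euler class $z$, the class $\mathrm{ch}_r$ takes the value $\log(z)^r/r!$. So on additive characteristic classes the Bott map is differentiation with respect to $\log(z)$, and it takes $z^k/k$ to $z^{k-1}/\log'(z)$.

Under the Thom isomorphism, $f_j$ is the class in $MU_*(\mathbb{CP}^\infty)$ dual to $z^{j-1}$. Hence $\langle\pi_k/k,\sum_jf_jz^j\rangle=\pm z^k/\log'(z)$, and \eqref{eq:uf} completes the proof.
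\end{proof}

The sign affects neither $N$ nor the quotient \eqref{eq:top}, so we ignore it and use these $a_k$, $k\geq2$, as the coordinates of Section~\ref{sec:descent}. For $i\in K$, define the primitive rational class
\[
\xi_i=\sum_{k\geq2}\frac{\partial m_k}{\partial x_i}\,\frac{\pi_k}{k}.
\]
By Lemma~\ref{lem:witt}, $\langle\xi_i,dy\rangle=\partial y/\partial x_i$ in $A\otimes\Q$ for every $y\in MU_*\otimes\Q$.

\begin{prop}\label{prop:image}
If $R$ is an $E_2$-$MU$-algebra, then $\iota(M)$ is the joint kernel of the maps $\xi_i\colon G_A\to G_A\otimes\Q$, $i\in K$.
\end{prop}

\begin{proof}
In this case $R\to\THH^{MU}(R)$ is a map of $E_1$-$MU$-algebras. So $I$ acts as zero on $M$, and $\psi\colon M\to M\otimes_AG_A$ is a ring map. We have $\iota=(\epsilon\otimes1)\psi$, and the primitive classes $\xi_i$ act on $M\otimes\Q$ by derivations.

Lift $z_j$ to $M_{\leq1}$. Proposition~\ref{prop:ss} and the counit give $\psi(z_j)=z_j\otimes1+1\otimes dz_j$. Therefore $\xi_iz_j=\partial x_j/\partial x_i=0$. The image under $\iota$ of an ordered monomial in the $z_j$ has the corresponding monomial in the $dz_j$ as its leading term. So the ordered monomials are linearly independent, and by counting ranks they form a basis of $M\otimes\Q$. Hence the $\xi_i$ annihilate $M$, and also $\iota(M)$.

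Now $G_A\otimes\Q$ is polynomial on the classes $dx_k$, $k\geq2$, and $\xi_i$ is the partial derivative with respect to $dx_i$. The joint kernel is polynomial on the $dx_k$ with $k\notin K$, so it has the same rank as $M$ in every degree. It therefore agrees with $\iota(M)$ rationally, and by Lemma~\ref{lem:embed} integrally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Proposition~\ref{prop:image}, the module $N$ of Proposition~\ref{prop:small} is the submodule of $A\otimes_{MU_*}MU_*(BU)$ annihilated by $\mathrm{ch}_1$, by the $\xi_i$, and by the $a_k$ with $k\notin Y\cup\{1\}$. The last condition cuts out $\mathcal D$.

By \eqref{eq:ghost}, the class $\sum_km_k\pi_k/k$ acts on $\mathcal D$ as $\Phi$, and $\xi_i$ acts as $\partial\Phi/\partial x_i$. Euler's identity $\sum_{i\in K}(i-1)x_i\,\partial m_k/\partial x_i=(k-1)m_k$ shows that $\mathrm{ch}_1$ acts as
\[
\Phi+\sum_{i\in K}(i-1)x_i\frac{\partial\Phi}{\partial x_i}.
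\]
So the two definitions of $N$ agree, and the theorem follows from Proposition~\ref{prop:small}.
\end{proof}

\begin{example}\label{ex:ku}
Take $ku$ at $p=2$ with its standard $E_\infty$ orientation, as in \cite{Lee}. Then $m_k=v_1^{k-1}/k$ and $Y=\{2,4\}$. We set $v_1=1$, since its powers can be recovered from the grading. The equations defining $N$ become
\[
(1-a_1)(1-a_2)(1-a_4)=1,\qquad
\mathrm{Li}_2(a_1)+\tfrac12\mathrm{Li}_2(a_2)+\tfrac14\mathrm{Li}_2(a_4)=0.
\]
They define a formal curve over $\Q$, parametrized by
\[
a_2=3t,\qquad a_4=-2t-\tfrac{43}{6}t^2-\tfrac{415}{18}t^3+\cdots.
\]
The module $N$ consists of the finite linear combinations of the coefficient functionals $[t^i]$ which are $2$-integral on all monomials in $a_2$ and $a_4$. A basis begins with $[t^0]$, $[t^1]$, $2[t^2]$, $2[t^3]$. Capping with $a_2$ and $a_4$ gives
\[
2b_1=v_1^2b_1=0,\qquad 4b_2=2v_1^2b_2=0,\qquad v_1^2b_3=0,\qquad 2b_3=v_1^4b_2.
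\]
The last relation is the first hidden extension in the torsion found in \cite{AHL}.
\end{example}

\end{document}
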